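\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjA}{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of Andrews' sign conjecture for $v_1(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andrews conjectured in 1986 that the coefficients $V_1(n)$ of Ramanujan's
series $v_1(q)$ tend to infinity in absolute value, and that almost every block
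of four consecutive coefficients has two members of each sign. Folsom, Males,
Rolen, and Storzer established the second statement and a density-one form of
the first, by studying $v_1(q)$ at every root of unity. We give a short,
self-contained proof of their theorem. Away from $q=\pm i$ we estimate the
series term by term. Near $\pm i$ we write it as an integral over a fixed real
interval, with Clausen's function as its phase. One application of Laplace's
method then gives the asymptotics of $V_1(n)$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}

In \cite{Andrews86}, Andrews posed six conjectures on the coefficients of
$q$-series from Ramanujan's ``Lost'' Notebook. The first two concern
\[
 \sigma(q):=\sum_{m\ge0}\frac{q^{m(m+1)/2}}{(-q;q)_m},
 \qquad\text{where}\qquad (a;q)_m:=\prod_{j=0}^{m-1}(1-aq^j),
\]
and were settled by Andrews, Dyson, and Hickerson \cite{ADH} using the
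arithmetic of $\Q(\sqrt6)$. The other four concern
\[
 v_1(q):=\sum_{m\ge0}\frac{q^{m(m+1)/2}}{(-q^2;q^2)_m}
 =:\sum_{n\ge0}V_1(n)q^n\qquad(|q|<1),
\]
whose coefficients are signed counts of partitions with parts of alternating
parity \cite{AndrewsIV}. The following two are the subject of this paper.

\begin{conjA}[Conjecture 3 \cite{Andrews86}]
The sequence $|V_1(n)|$ tends to infinity.
\end{conjA}

\begin{conjA}[Conjecture 4 \cite{Andrews86}]
Two of the numbers $V_1(n),\dots,V_1(n+3)$ are positive and the other two are
negative, except when $n$ lies in a set of density $0$.
\end{conjA}

Folsom, Males, Rolen, and Storzer \cite[Theorem 1.1]{FMRS} established
Conjecture~4, as well as Conjecture~3 outside a set of density $0$. We give a
simpler proof of their theorem, in the following quantitative form.

\begin{theorem}\label{thm:main}
There is a set $E\subset\N$ with $\#\{n\in E:n\le X\}=O(\sqrt X)$ such that
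every $n\in\N\setminus E$ satisfies
\[
 V_1(n)V_1(n+2)<0,\qquad V_1(n+1)V_1(n+3)<0,\qquad |V_1(n)|\ge e^{\sqrt n/2}.
\]
In particular, Conjecture~4 holds, and Conjecture~3 holds along a set of
density $1$.
\end{theorem}

\begin{remark}
The bound $O(\sqrt X)$ is best possible; see Section~\ref{sec:main}.
\end{remark}

\subsection{The asymptotics of $v_1$}

The size of $v_1$ is governed by Clausen's function, which we normalize as
\begin{equation}\label{eq:C}
 C(x):=\sum_{k\ge1}\frac{\sin 2kx}{k^2}=-2\int_0^x\log|2\sin t|\,dt
 \qquad(x\in\R).
\end{equation}
Its maximum is Gieseking's constant $G:=C(\pi/6)=1.0149\ldots$ (see
\cite{Zagier}). For the whole paper we fix $Y:=10^6$, and $z$ denotes a number
of the form
\begin{equation}\label{eq:z}
 z=h(1+iy),\qquad h>0,\quad -Y\le y\le Y.
\end{equation}
Estimates involving $h$ refer to $h\to0$ and are uniform in $y$. Note that
$|z|\asymp h$ and $\re(1/z)\asymp1/h$.

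\begin{theorem}\label{thm:v1}
There is a constant $c<G/16$ for which the following hold uniformly on the
circle $|q|=e^{-h}$.
\begin{enumerate}
\item If $q$ is not of the form $\pm ie^{-z}$ with $z$ as in \eqref{eq:z}, then
$v_1(q)=O(e^{c/h})$.
\item If $q=ie^{-z}$ with $z$ as in \eqref{eq:z}, then
\[
 v_1(q)=\sum_{\eps=\pm1}\frac1{4i\eps z}\int_{\pi/12}^{\pi/4}
 \exp\left(\frac{C(x)}{8i\eps z}\right)
 \left(\Bigl(\tan\frac x2\Bigr)^{\eps/4}+O(h)\right)dx+O(e^{c/h}).
\]
\end{enumerate}
\end{theorem}

\subsection{The asymptotics of $V_1$}

Inserting Theorem~\ref{thm:v1} into Cauchy's formula gives the next result,
from which Theorem~\ref{thm:main} follows quickly. Put
\[
 \omega_n:=\frac{\sqrt{Gn}}2,\qquad
 \gamma^\pm:=\frac12\left(\frac{2\pm\sqrt3}3\right)^{1/4}.
\]

\begin{theorem}\label{thm:V1}
For $n\to\infty$,
\[
 V_1(n)=\sqrt{\frac2n}\;e^{\omega_n}\bigl(\gamma^++(-1)^n\gamma^-\bigr)
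 \left(\cos\Bigl(\omega_n+\frac\pi4-\frac{\pi n}2\Bigr)
 +O\bigl(n^{-1/2}\bigr)\right).
\]
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item The main term is the one found in \cite[Theorem 1.3]{FMRS}. There the
error $O(n^{-1/2})$ is displayed relative to the trigonometric factor. We claim
only the additive form, which is what one gets by adding the contributions of
separate saddle points.
\item For $n=546$ and $n=703$ the main term is about $-6270$ and $-8580$. The
true values, listed in \cite{Bachraoui}, are $-6309$ and $-8550$.
\end{enumerate}
\end{remarks}

The closest earlier work is \cite{FMRS}. From it we keep the use of Wright's
Circle Method \cite{Wright} with major arcs at $\pm i$, the splitting of the
series by parity, and the idea of writing each half as a contour integral in
the manner of Watson \cite{Watson}. The method of \cite{FMRS} has since been
adapted to three companion series by Kalita, Kundu, Storzer, and Wang
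\cite{KKSW}. Taking the resulting asymptotic formulas as input, El Bachraoui
\cite{Bachraoui} and Kalita \cite{Kalita} treat Andrews' Conjectures~5 and~6
and their analogues.

Our proof differs from that of \cite{FMRS} in two main respects. First, the
minor arcs are treated there through the radial behavior of $v_1$ at each root
of unity. We bound the summands directly and uniformly, and no roots of unity
appear other than $\pm1$ and $\pm i$. Second, the contour in \cite{FMRS} is
moved across accumulating poles onto a stationary path. This requires a
dilogarithm with rotated branch cuts, and the path is checked with computer
algebra. We integrate around one explicit half-strip and never deform it, so
the dilogarithm is needed only in the closed unit disk. The real part of the
resulting phase is a constant plus a multiple of $C(x)\cdot y/(1+y^2)$, whose
maximum can be read off. We also dispense with the modularity of the eta
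function, Euler--Maclaurin summation, and discrepancy estimates. The radial
expansions to all orders in \cite[Theorem 1.2]{FMRS} are neither used nor
reproved here.

The phase $2iC(x)=\Li_2(e^{2ix})-\Li_2(e^{-2ix})$ is familiar from Kashaev's
calculation for the figure-eight knot \cite{Kashaev}. Related integrals for
$q$-series attached to that knot were studied by Garoufalidis and Zagier
\cite{GZknots}.

Section~\ref{sec:prelim} contains three short lemmas. Theorems~\ref{thm:v1},
\ref{thm:V1}, and~\ref{thm:main} are then proved in Sections~\ref{sec:v1},
\ref{sec:V1}, and~\ref{sec:main}, respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Laplace's method}

We use the following standard statement (compare \cite{Olver}).

\begin{lemma}\label{lem:laplace}
Let $\Phi,g$ be smooth complex-valued functions on a compact rectangle
$R\subset\R^2$. Suppose that $\re\Phi$ attains its maximum only at an interior
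point $u_0$, that $\nabla\Phi(u_0)=0$, and that the Hessian of $\Phi$ at $u_0$
is $\operatorname{diag}(-\alpha,-\beta)$ with $\re\alpha,\re\beta>0$. Then,
with principal square roots,
\[
 \iint_R\bigl(g(u)+O(h)\bigr)e^{\Phi(u)/h}\,du
 =\frac{2\pi h}{\sqrt\alpha\sqrt\beta}\,e^{\Phi(u_0)/h}\bigl(g(u_0)+O(h)\bigr).
\]
\end{lemma}

\begin{proof}
We may assume that $u_0=0$ and $\Phi(0)=0$. Let $\Phi_k$ and $g_k$ be the
homogeneous Taylor terms of degree $k$. For some $\delta>0$, both $\re\Phi$ and
$\re\Phi_2$ are at most $-\delta|u|^2$ on $R$. By Taylor's theorem the
integrand is therefore
\[
 \Bigl(g_0+g_1(u)+\frac{g_0\Phi_3(u)}h\Bigr)e^{\Phi_2(u)/h}
 +O\left(\Bigl(h+|u|^2+\frac{|u|^4}h+\frac{|u|^6}{h^2}\Bigr)
 e^{-\delta|u|^2/h}\right).
\]
The error integrates to $O(h^2)$. The first term may be integrated over $\R^2$
at an exponentially small cost. Its odd part then contributes nothing, and a
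Gaussian integral remains.
\end{proof}

\subsection{The dilogarithm}

By \eqref{eq:C}, the function $C$ is odd and vanishes at $0$ and $\pi/2$. On
$(0,\pi/2)$ we have $C'(x)=-2\log(2\sin x)$ and $C''(x)=-2\cot x<0$. Hence $C$
is positive on this interval and attains its maximum $G$ there only at $\pi/6$.

For $|w|\le1$ put $\Li_2(w):=\sum_{k\ge1}w^k/k^2$ and
\[
 L(w):=\Li_2(-1)-\Li_2(w)=-\frac{\pi^2}{12}-\Li_2(w).
\]
The Fourier series $\sum_{k\ge1}k^{-2}\cos2kx=\pi^2/6-\pi|x|+x^2$, valid for
$|x|\le\pi$, gives
\begin{equation}\label{eq:L}
 L(e^{2ix})=-\Bigl(\frac\pi2-|x|\Bigr)^2-iC(x)
 \qquad\Bigl(-\frac\pi2\le x\le\frac\pi2\Bigr).
\end{equation}

\begin{lemma}\label{lem:dilog}
For $|w|\le1$ and $y\in\R$ we have
\[
 \re\frac{L(w)}{1+iy}\le\frac{G|y|}{1+y^2}
 \qquad\text{and}\qquad
 \re\frac{L(w)}{1+iy}<\frac G2 .
\]
\end{lemma}

\begin{proof}
By the maximum principle it is enough to take $w=e^{2ix}$ with $|x|\le\pi/2$.
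By \eqref{eq:L},
\[
 \re\frac{L(w)}{1+iy}=\frac{-(\pi/2-|x|)^2-yC(x)}{1+y^2}
 \le\frac{G|y|}{1+y^2}\le\frac G2 .
\]
Equality throughout would force both $|x|=\pi/2$ and $|C(x)|=G$, which is
impossible.
\end{proof}

\subsection{Asymptotics of a product}

We need only one infinite product, the entire function
\[
 P(w):=(we^{-z};-e^{-2z})_\infty .
\]
The next lemma is a simple case of a well-known type of expansion (compare
\cite[Lemma 2.1]{GZ} and \cite[Lemma 2.2]{FMRS}). We prove it directly, with
the uniformity that we need.

\begin{lemma}\label{lem:P}
The following hold uniformly for $|w|\le1$.
\begin{enumerate}
\item We have $P(w)=\exp\bigl(-\Li_2(w^2)/(8z)+o(1/h)\bigr)$.
\item If $w$ stays a fixed distance away from $\pm1$, then, with the principal
fourth root,
\[
 P(w)=\exp\left(-\frac{\Li_2(w^2)}{8z}\right)
 \left(\frac{1-w}{1+w}\right)^{1/4}(1+O(h)).
\]
\item If $q=ie^{-z}$, then $1/(-q^2;q^2)_\infty=e^{\pi^2/(48z)}(1+O(h))$.
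\end{enumerate}
\end{lemma}

\begin{proof}
Expanding the logarithm of each factor gives, with $k\ge1$ in both sums,
\begin{equation}\label{eq:logP}
 -\log P(w)=\sum_{k\text{ even}}\frac{w^k}{2k\sinh kz}
 +\sum_{k\text{ odd}}\frac{w^k}{2k\cosh kz}.
\end{equation}

(1) Multiply \eqref{eq:logP} by $z$. Since $|\sinh kz|$ and $|\cosh kz|$ are at
least $\sinh kh\ge kh$, the coefficient of $w^k$ is then $O(k^{-2})$. As
$h\to0$ it tends to $1/(2k^2)$ for even $k$ and to $0$ for odd $k$. The claim
follows by dominated convergence.

(2) The right side of \eqref{eq:logP} equals
\[
 \frac{\Li_2(w^2)}{8z}+\frac14\log\frac{1+w}{1-w}
 +\frac z2\sum_{k\text{ even}}w^kf_0(kz)
 +\frac z2\sum_{k\text{ odd}}w^kf_1(kz),
\]
where $f_0(u):=\frac1{u\sinh u}-\frac1{u^2}$ and
$f_1(u):=\frac1{u\cosh u}-\frac1u$. On the closed sector $|\im u|\le Y\re u$,
including at $0$, both functions are holomorphic. They tend to $0$ at infinity
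there, and their derivatives are $O((1+|u|)^{-2})$. So their total variation
along the rays of the sector is uniformly bounded. The partial sums of $w^k$
over either parity class are at most $2/|1-w^2|$ in modulus. By partial
summation, the last two sums are $O(1)$.

(3) By Euler's identity, $1/(-q^2;q^2)_\infty=(q^2;q^4)_\infty=P(i)P(-i)$. Now
apply (2).
\end{proof}

\section{Proof of Theorem \ref{thm:v1}}\label{sec:v1}

Write $v_1(q)=\sum_{m\ge0}t_m$, where
\[
 t_m:=\frac{q^{m(m+1)/2}}{(-q^2;q^2)_m}=\prod_{j=1}^m\frac1{q^j+q^{-j}} .
\]
It suffices to find a constant $c<G/16$ for each part separately.

\subsection{Proof of Theorem \ref{thm:v1} (1)}

Let $q=e^{-h+i\theta}$ be as in part (1). We show that, for small $h$,
\begin{equation}\label{eq:term}
 h\log|t_m|\le0.06\qquad(0\le m\le1/h).
\end{equation}
This is enough. Indeed, for $j>1/h$ we have $|q^j+q^{-j}|\ge2\sinh1>2$, so
\eqref{eq:term} gives
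\[
 |v_1(q)|\le(h^{-1}+2)e^{0.06/h}=O\bigl(e^{1/(16h)}\bigr),
\]
and $G>1$. By hypothesis $\theta$ is at distance more than $Yh$ from
$\frac\pi2+\pi\Z$, which leaves two cases.

\subsubsection{Case I: $\theta$ is at distance more than $Yh$ from
$\frac\pi2\Z$}

Expanding $\log(1+q^{2j})$, we get
\begin{equation}\label{eq:expand}
 \log|t_m|\le-\sum_{j=1}^mjh
 +\sum_{k\ge1}\frac1k\Bigl|\sum_{j=1}^mq^{2jk}\Bigr| .
\end{equation}
Call an integer $k$ \emph{resonant} if $k\theta$ is within $Yh/2$ of $\pi\Z$.
Neither $\theta$ nor $2\theta$ is within $Yh$ of $\pi\Z$, so distinct resonant
integers differ by at least $3$. As $0$ is resonant, the $r$th positive
resonant integer is at least $3r$. Thus the first sum in \eqref{eq:expand} and
the resonant $k$ together contribute at most
\[
 \sum_{j=1}^m\Bigl(-jh+\sum_{r\ge1}\frac{e^{-6rjh}}{3r}\Bigr)
 =-\frac13\sum_{j=1}^m\log(2\sinh3jh)
 \le\frac13\log\frac{(6h)^{-m}}{m!}\le\frac1{18h},
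\]
where we used $\sinh t\ge t$ and $t^m/m!\le e^t$ for $t>0$. If $k\ge1$ is not
resonant, then $|\sin k\theta|\ge Yh/\pi$, and so
\[
 \Bigl|\sum_{j=1}^mq^{2jk}\Bigr|\le\frac2{|q^{-k}-q^k|}
 =\frac1{\sqrt{\sinh^2kh+\sin^2k\theta}}
 \le\frac1{\sqrt{2kh|\sin k\theta|}}\le\frac1h\sqrt{\frac\pi{2kY}} .
\]
These $k$ contribute at most $h^{-1}\zeta(3/2)\sqrt{\pi/(2Y)}<0.004/h$. Since
$\frac1{18}+0.004<0.06$, we obtain \eqref{eq:term}.

\subsubsection{Case II: $q=\pm e^{-z}$ with $z$ as in \eqref{eq:z}}

Here $|q^j+q^{-j}|=|2\cosh jz|$. The function $\log|2\cosh(s+isy)|$ is
continuous on the compact set $0\le s\le1$, $|y|\le Y$, so its Riemann sums in
$s$ converge uniformly. With $T:=mh\le1$ this gives $h\log|t_m|=I+o(1)$, where
\[
 I:=-\int_0^T\log|2\cosh(s+isy)|\,ds
 =-\frac{T^2}2+\frac12\re\frac{L(-e^{-2T(1+iy)})}{1+iy}.
\]
The second expression comes from integrating the series for
$\log(1+e^{-2s(1+iy)})$. If $y=0$, then clearly $I\le0$. If $y\ne0$ and
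$T|y|\le\pi/2$, then $|\cosh(s+isy)|\ge\cos sy$ and \eqref{eq:C} give
\[
 I\le-\int_0^T\log(2\cos sy)\,ds=-\frac{C(\pi/2-T|y|)}{2|y|}\le0 .
\]
If $T|y|>\pi/2$, then Lemma~\ref{lem:dilog} gives
\[
 I\le-\frac{T^2}2+\frac G{2|y|}\le-\frac{T^2}2+\frac{GT}\pi
 \le\frac{G^2}{2\pi^2}<0.053 .
\]
Hence \eqref{eq:term} holds in this case as well. \qed

\subsection{Proof of Theorem \ref{thm:v1} (2)}

Let $q=ie^{-z}$ and fix $\eps\in\{1,-1\}$. Let $S_\eps$ be the sum of the $t_m$
with $(-1)^m=\eps$. We show that, up to $O(e^{c/h})$, it equals the term
indexed by $\eps$ in the theorem.

\subsubsection{Integral representation}

Define the meromorphic functions
\[
 K(a):=\frac1{e^a-ie^{-3a}},\qquad
 H(x):=\frac{e^{x^2/(8z)}P(\eps e^{i\eps x})}{(-q^2;q^2)_\infty}\,
 K\Bigl(\frac{\pi x}{8z}\Bigr),
\]
and the half-strip
\[
 \Sigma:=\bigl\{x=\xi+i\eps zs\;:\;-\tfrac\pi2\le\xi\le\tfrac\pi2,\ s\ge0\bigr\}.
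\]
Its boundary consists of a \emph{base} $s=0$ and two \emph{sides}
$\xi=\pm\pi/2$. On $\Sigma$ we have
\begin{equation}\label{eq:moduli}
 |e^{i\eps x}|=e^{-hs}\le1,\qquad
 \bigl|e^{x^2/(8z)}\bigr|=e^{-hs^2/8}\bigl|e^{\xi^2/(8z)}\bigr| .
\end{equation}

The poles of $K$ are the points $\pi i(4\ell+1)/8$ with $\ell\in\Z$, and the
residues are $\frac14e^{-\pi i/8}(-i)^\ell$. When $a$ stays a fixed distance
away from these points, $K(a)\ll\min(|e^{-a}|,|e^{3a}|)$. We apply this to
\[
 a=\frac{\pi x}{8z}=\frac{\pi\xi}{8z}+\frac{\pi i\eps s}8 .
\]
On the sides, $|\re a|\gg1/h$. If $s\in4\Z$, then modulo $\frac{\pi i}2\Z$ the
point $a$ lies in the double sector $|\im a|\le Y|\re a|$, which has positive
distance from the poles. Therefore
\begin{equation}\label{eq:K}
 K\Bigl(\frac{\pi x}{8z}\Bigr)\ll
 \exp\left(\re\frac{-\pi|\xi|+2\pi\min(\xi,0)}{8z}\right)
 \qquad\text{if }|\xi|=\frac\pi2\text{ or }s\in4\Z .
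\end{equation}

\begin{lemma}\label{lem:contour}
With $\partial\Sigma$ positively oriented, we have
\[
 S_\eps=\frac{e^{(\pi i+z)/8}}{4iz}\int_{\partial\Sigma}H(x)\,dx .
\]
\end{lemma}

\begin{proof}
The poles of $H$ in $\Sigma$ are the points $x=i(4\ell+1)z$ with
$\eps(4\ell+1)>0$. The equation $2m+1=\eps(4\ell+1)$ matches them bijectively
with the integers $m\ge0$ such that $(-1)^m=\eps$. Since
$m(m+1)/2=2\ell^2+\ell$, at such a pole we have
\[
 (-i)^\ell e^{x^2/(8z)}=e^{-z/8}q^{m(m+1)/2},\qquad
 P(\eps e^{i\eps x})=P(\eps e^{-(2m+1)z})=(-q^{2m+2};q^2)_\infty .
\]
So the residue of $H$ there is $\frac{2z}\pi e^{-(\pi i+z)/8}\,t_m$. Apply the
residue theorem to the part of $\Sigma$ with $s\le4M$, where $M\in\N$, and let
$M\to\infty$ with $z$ fixed. The function $P$ is bounded on the closed unit
disk. Hence, by \eqref{eq:moduli} and \eqref{eq:K}, the integral over $s=4M$
tends to $0$ and the integrals over the sides converge.
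\end{proof}

\subsubsection{The error term}

Let $J:=[\pi/12,\pi/4]$. We claim that $\partial\Sigma\setminus J$ contributes
$O(e^{c/h})$ to $S_\eps$, for some $c<G/16$. Combine \eqref{eq:moduli},
\eqref{eq:K}, and parts (1) and (3) of Lemma~\ref{lem:P}, and use
$\pi^2/6-\Li_2=\pi^2/4+L$. This gives, uniformly on $\partial\Sigma$,
\[
 |H(x)|\le\exp\left(-\frac{hs^2}8+\frac{F+o(1)}{8h}\right),\qquad
 F:=\re\frac{(\pi/2-|\xi|)^2+2\pi\min(\xi,0)+L(e^{2i\eps x})}{1+iy}.
\]
Since $\int_0^\infty e^{-hs^2/8}ds\ll h^{-1/2}$, and powers of $h$ can be
absorbed by increasing $c$, it suffices to bound $F$ on
$\partial\Sigma\setminus J$ by a constant smaller than $G/2$.

On the sides, $F\le\re\bigl(L(w)/(1+iy)\bigr)$ with $w=e^{2i\eps x}$. By
Lemma~\ref{lem:dilog}, the maximum of this expression over the compact set
$|w|\le1$, $|y|\le Y$ is smaller than $G/2$. On the base, \eqref{eq:L} gives
\[
 F=\frac{2\pi\min(\xi,0)-\eps yC(\xi)}{1+y^2}\le\frac G2 .
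\]
Equality requires $\xi\ge0$ and $|C(\xi)|=G$, that is, $\xi=\pi/6$. This is an
interior point of $J$, so the claim follows by compactness.

\subsubsection{The main term}

Let $x\in J$. Then $K(\pi x/(8z))=e^{-\pi x/(8z)}(1+O(h))$. The point
$w=\eps e^{i\eps x}$ stays away from $\pm1$ and satisfies
\[
 \frac{1-w}{1+w}=-i\Bigl(\tan\frac x2\Bigr)^\eps,\qquad
 x^2-\pi x+\frac{\pi^2}6-\Li_2(w^2)=-i\eps C(x),
\]
the latter by \eqref{eq:L}. Parts (2) and (3) of Lemma~\ref{lem:P} now give
\[
 H(x)=e^{-\pi i/8}\Bigl(\tan\frac x2\Bigr)^{\eps/4}
 \exp\left(\frac{C(x)}{8i\eps z}\right)(1+O(h)).
\]
The half-strip lies above the real axis if $\eps=1$ and below it if $\eps=-1$,
so the orientation of the base contributes a factor $\eps$. Substituting into
Lemma~\ref{lem:contour} and adding $S_1$ and $S_{-1}$ proves part (2). \qed

\section{Proof of Theorem \ref{thm:V1}}\label{sec:V1}

Choose $h:=\frac14\sqrt{G/n}$, so that $nh=G/(16h)=\omega_n/2$. Since $v_1$ has
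real coefficients, Cauchy's formula reads
\[
 V_1(n)=\frac1\pi\re\int_0^\pi v_1(q)q^{-n}\,d\theta,\qquad q=e^{-h+i\theta}.
\]
The terms $O(e^{c/h})$ in Theorem~\ref{thm:v1} contribute $O(e^{nh+c/h})$,
which is $O(e^{\omega_n}/n)$ because $c<G/16$. On the arc around $i$ we put
$\theta=\pi/2-hy$, so that $q=ie^{-z}$ and $q^{-n}=i^{-n}e^{nz}$. We obtain
\begin{equation}\label{eq:cauchy}
 V_1(n)=\re\bigl(i^{-n}(M_1+M_{-1})\bigr)+O(e^{\omega_n}/n),
\end{equation}
where
\begin{align*}
 M_\eps&:=\frac1{4\pi}\int_{-Y}^Y\int_{\pi/12}^{\pi/4}
 \left(\frac{(\tan\frac x2)^{\eps/4}}{i\eps(1+iy)}+O(h)\right)
 e^{\Phi_\eps(x,y)/h}\,dx\,dy,\\
 \Phi_\eps(x,y)&:=\frac{G(1+iy)}{16}+\frac{C(x)}{8i\eps(1+iy)} .
\end{align*}
The real part of the phase is
\[
 \re\Phi_\eps(x,y)=\frac G{16}+\frac{C(x)}8\cdot\frac{-\eps y}{1+y^2},
\]
which attains its maximum only at $(x,y)=(\pi/6,-\eps)$. Put
$\lambda:=1-i\eps$, so that $1/(i\eps)=\lambda^2/2$. At the maximum we find
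\[
 \Phi_\eps=\frac{G\lambda}8,\qquad \nabla\Phi_\eps=0,\qquad
 \partial_x^2\Phi_\eps=-\frac{\sqrt3\,\lambda}8,\qquad
 \partial_x\partial_y\Phi_\eps=0,\qquad
 \partial_y^2\Phi_\eps=-\frac G{8\lambda}.
\]
Thus Lemma~\ref{lem:laplace} applies, with
$\sqrt\alpha\sqrt\beta=3^{1/4}\sqrt G/8$. As
$(\tan\frac\pi{12})^\eps=2-\eps\sqrt3$, it gives
\[
 M_\eps=\frac{e^{(1-i\eps)\omega_n}}{3^{1/4}\sqrt n}
 \left(\frac{(2-\eps\sqrt3)^{1/4}}{1+i\eps}+O\bigl(n^{-1/2}\bigr)\right).
\]
Hence \eqref{eq:cauchy} becomes
\[
 V_1(n)=\sqrt{\frac2n}\;e^{\omega_n}\left(
 \gamma^+\cos\Bigl(\omega_n+\frac\pi4-\frac{\pi n}2\Bigr)
 +\gamma^-\cos\Bigl(\omega_n+\frac\pi4+\frac{\pi n}2\Bigr)
 +O\bigl(n^{-1/2}\bigr)\right).
\]
The second cosine is $(-1)^n$ times the first, and $\gamma^+>\gamma^->0$. The
theorem follows. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $\delta_n$ be the distance from $\omega_n$ to the nearest odd multiple of
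$\pi/4$. For $0\le j\le3$ put
\[
 b_j:=\cos\Bigl(\omega_n+\frac\pi4-\frac{\pi(n+j)}2\Bigr).
\]
Then $|b_j|\ge\sin\delta_n\ge2\delta_n/\pi$, and $b_2=-b_0$, $b_3=-b_1$. Since
$\omega_{n+j}=\omega_n+O(n^{-1/2})$, Theorem~\ref{thm:V1} shows that
$V_1(n+j)$ is the product of $b_j+O(n^{-1/2})$ and a positive number of order
$e^{\omega_n}/\sqrt n$.

Fix a large constant $B$, and suppose that $n$ is large and
$\delta_n>B/\sqrt n$. Then each $V_1(n+j)$ is nonzero and has the sign of
$b_j$, which gives the first two inequalities of the theorem. Moreover
$|V_1(n)|\gg e^{\omega_n}/n$, which gives the third because $G>1$.

It remains to count the $n$ with $\delta_n\le B/\sqrt n$. For such $n$ there is
an odd integer $k\ge1$ with $\omega_n=\pi k/4+O(n^{-1/2})$. Squaring gives
\[
 n=\frac{\pi^2k^2}{4G}+O(1).
\]
There are $O(\sqrt X)$ such $n$ up to $X$. Together with finitely many small
$n$, they form the set $E$. \qed

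\begin{remark}
If the property in Conjecture~4 holds at both $n$ and $n+1$, then $V_1(n)$ and
$V_1(n+4)$ have the same sign. By Theorem~\ref{thm:V1}, the sequence $V_1(4k)$
changes sign $\gg\sqrt X$ times in the range $4k\le X$. So the property fails
for $\gg\sqrt X$ integers $n\le X$.
\end{remark}

\end{document}
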